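\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Slope}{\mathrm{Slope}}
\newcommand{\abs}[1]{\left| #1 \right|}

\title{A Closed Formula for the Slope Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Contreras, Cruz-Zamorano and Rodr\'iguez-Piazza proved that the orbits of a parabolic self-map of the upper half-plane of zero hyperbolic step share one closed interval of slopes, and that every interval $[a,b]\subset[0,\pi]$ occurs. We give a short self-contained proof. A single elementary formula realizes all the intervals, and the argument of its $n$-th iterate is $\frac{a+b}{2}+\frac{b-a}{2}\cos(\log\log n)+o(1)$. A variant of the formula gives examples with additional regularity at the Denjoy-Wolff point.
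\end{abstract}

\maketitle

\section{Introduction}

Discrete iteration in the unit disk $\D$ deals with the compositions $g^n=g\circ\dots\circ g$ of a holomorphic map $g\colon\D\to\D$. When $g$ has no fixed point, their limit is described by a classical result:

\begin{theorem}[Denjoy-Wolff]
\cite[Theorem 3.2.1]{Abate}
The iterates of a holomorphic self-map of $\D$ without fixed points converge locally uniformly to a constant $\tau\in\partial\D$.
\end{theorem}

The Slope Problem asks from which directions the orbits reach this Denjoy-Wolff point $\tau$. Conjugating by a M\"obius map that sends $\tau$ to $\infty$, we may work instead with a holomorphic self-map $f$ of $\H=\{z\in\C:\Im z>0\}$ whose orbits $z_n=f^n(z_0)$ tend to $\infty$. The angular limit of $f(z)/z$ at $\infty$ then lies in $[1,+\infty)$. The function is called parabolic if this limit is $1$, and hyperbolic otherwise. We write $y_n=\Im z_n$, and we always use the principal branches of the argument, the logarithm and the square root.

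\begin{definition}
The set of slopes $\Slope[f,z_0]\subset[0,\pi]$ consists of the limits of all convergent subsequences of $\{\arg z_n\}$.
\end{definition}

For hyperbolic functions, the sequence $\{\arg z_n\}$ converges, by work of Wolff \cite{Wolff} and Valiron \cite{Valiron}. For parabolic functions of positive hyperbolic step (see Definition \ref{def:step}), Pommerenke \cite[Remark 1]{Pommerenke} showed that it tends to $0$ or to $\pi$. In the remaining case it can oscillate, as Wolff \cite[Section 6]{Wolff} discovered with the function
\begin{equation}
\label{eq:wolff}
z\mapsto z+ie^{\pi/2}z^i+ie^{\pi/2}.
\end{equation}
This case was settled by Contreras, Cruz-Zamorano and Rodr\'iguez-Piazza \cite[Section 2]{Slope}: for zero hyperbolic step, the set of slopes is a closed interval independent of $z_0$, and each $[a,b]\subset[0,\pi]$ is attained by some function.

The harder half of their theorem is the existence of the examples. In \cite{Slope} it is deduced from a theorem of Kelgiannis on continuous semigroups \cite[Theorem 1]{Kelgiannis}, which extends \cite{Betsakos,CDG} and rests on estimates of harmonic measure in a domain with infinitely many slits. The same three authors later found a discrete proof \cite{Examples}, which is the work closest to this note. For $a<b$ and $[a,b]\neq[0,\pi]$, they add to the identity a series $\sum_k a_ke^{i\theta_k}(z+\gamma_k)^{-\epsilon_k}$ whose parameters obey a system of inequalities, and they follow an orbit through successive regions where one term dominates the rest. The interval $[0,\pi]$ is handled by another series \cite[Section 4]{Slope}.

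Here we reprove both halves. In Section \ref{sec:parabolic}, the Schwarz lemma for a function with two zeros shows that all orbits share an interval of slopes (see Theorem \ref{thm:interval}). In Section \ref{sec:prescribed}, which contains the main simplification, we show that
$$f(z)=z+\exp\left(i\,\frac{a+b}{2}+i\,\frac{b-a}{2}\,(\log z)^i\right)+i\sqrt{\frac{i}{z}}$$
has $[a,b]$ as its set of slopes whenever $0\leq a\leq b\leq\pi$ (see Theorem \ref{thm:main}). There are no parameters to choose and no cases to distinguish. Beyond calculus, these two sections use only the Schwarz-Pick lemma and Montel's theorem, and neither proof depends on the other. Section \ref{sec:regular} is a supplement, in which the regularity of the examples in \cite{Slope,Examples} is recovered for every interval.

The idea of producing oscillation with an imaginary power is Wolff's. Passing from $z^i$ to $(\log z)^i$ makes the oscillation so slow that the direction of $z_n$ keeps up with that of the step $z_{n+1}-z_n$. Placing this power inside an exponential then prescribes the range of that direction exactly.

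\section{Parabolic functions of zero hyperbolic step}
\label{sec:parabolic}

By the Schwarz-Pick lemma, holomorphic self-maps of $\H$ do not increase the pseudo-hyperbolic distance
$$\rho(z,w)=\abs{\frac{z-w}{z-\overline{w}}}\in[0,1),\quad z,w\in\H.$$

\begin{definition}
\label{def:step}
A parabolic function is of zero hyperbolic step if it has an orbit with $\rho(z_n,z_{n+1})\to0$, and of positive hyperbolic step if it has none.
\end{definition}

The next lemma shows, in particular, that the choice of the orbit is irrelevant. Its statement goes back to Pommerenke \cite{Pommerenke}, and so does the device of renormalizing the iterates along an orbit; see also \cite[Corollary 4.6.9]{Abate}. Related elementary arguments appear in \cite[Lemma 5.4]{CGM} and \cite[Appendix]{Centralizers}.

\begin{lemma}
\label{lemma:merge}
Let $f\colon\H\to\H$ be holomorphic and without fixed points, and let $\{z_n\}$ be an orbit with $\rho(z_n,z_{n+1})\to0$. Then $\rho(w_n,z_n)\to0$ for every orbit $\{w_n\}$.
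\end{lemma}

\begin{proof}
The non-increasing sequence $\rho(w_n,z_n)$ has a limit $\delta\in[0,1)$. Fix $k$. By Montel's theorem, a subsequence of the functions
$$G_n(z)=\frac{f^n(z)-z_{n+k}}{f^n(z)-\overline{z_{n+k}}},\quad z\in\H,$$
converges to a holomorphic function $G$ with $\abs{G}\leq1$. Since $\abs{G_n(z)}=\rho(f^n(z),z_{n+k})$, we have $\abs{G(w_k)}=\delta$, and $G$ vanishes at the two distinct points $z_k$ and $z_{k+1}$. Dividing out these zeros with the Schwarz lemma, we get
$$\delta\leq\rho(w_k,z_k)\,\rho(w_k,z_{k+1})\leq\rho(w_k,z_k)\bigl(\rho(w_k,z_k)+\rho(z_k,z_{k+1})\bigr).$$
Letting $k\to+\infty$ gives $\delta\leq\delta^2$, so $\delta=0$.
\end{proof}

The first half of the theorem now follows in the same two steps as in \cite{Slope}:

\begin{theorem}
\label{thm:interval}
If $f\colon\H\to\H$ is parabolic of zero hyperbolic step, with Denjoy-Wolff point $\infty$, then there are $0\leq a\leq b\leq\pi$ such that $\Slope[f,z]=[a,b]$ for all $z\in\H$.
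\end{theorem}

\begin{proof}
Let $z,w\in\H$. From $\abs{z-\overline{w}}\leq\abs{z-w}+2\abs{w}$ and $\arg z-\arg w\in(-\pi,\pi)$ we obtain, respectively,
\begin{equation}
\label{eq:ratio}
\abs{\frac{z}{w}-1}\leq\frac{2\rho(z,w)}{1-\rho(z,w)},\qquad \arg z-\arg w=\arg\frac{z}{w}.
\end{equation}
Fix an orbit with $\rho(z_n,z_{n+1})\to0$.

\textit{Step 1.} All orbits have the same slopes.

For any orbit $\{w_n\}$, Lemma \ref{lemma:merge} and \eqref{eq:ratio} give $\arg w_n-\arg z_n\to0$.

\textit{Step 2.} The slopes of $\{z_n\}$ fill an interval.

The smallest and the largest slopes are $a=\liminf\arg z_n$ and $b=\limsup\arg z_n$. If $a<s<b$, then $\arg z_n\leq s<\arg z_{n+1}$ for infinitely many $n$. Along these indices $\arg z_n\to s$, because $\arg z_{n+1}-\arg z_n\to0$ by \eqref{eq:ratio}.
\end{proof}

\section{Examples with prescribed slopes}
\label{sec:prescribed}

From here on, limits as $z\to\infty$ are unrestricted limits in $\H$, and $u_n\sim v_n$ means that $u_n/v_n\to1$. We begin by showing that a sequence with slowly varying steps is asymptotic to $n$ times its current step. The method is the classical one of solving Abel's equation $h\circ f=h+1$ approximately.

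\begin{lemma}
\label{lemma:slow}
Let $P$ be a bounded holomorphic function on $\H$, without zeros, such that $zP'(z)/P(z)\to0$ as $z\to\infty$. If $\{z_n\}\subset\H$ tends to $\infty$ and $z_{n+1}-z_n\sim P(z_n)$, then $z_n\sim nP(z_n)$.
\end{lemma}

\begin{proof}
The segments $I_n=[z_n,z_{n+1}]\subset\H$ have bounded length and tend to $\infty$. Hence $P(\zeta)/P(z_n)=\exp\int_{z_n}^{\zeta}P'/P$ tends to $1$, uniformly for $\zeta\in I_n$. The function $h(z)=z/P(z)$ therefore satisfies
$$h(z_{n+1})-h(z_n)=\int_{I_n}\left(1-\frac{\zeta P'(\zeta)}{P(\zeta)}\right)\frac{d\zeta}{P(\zeta)}=\frac{z_{n+1}-z_n}{P(z_n)}\,(1+o(1))\to1.$$
Adding up these increments, we get $h(z_n)/n\to1$.
\end{proof}

Now fix $0\leq a\leq b\leq\pi$, put $c=(a+b)/2$ and $d=(b-a)/2$, and define
$$\theta(z)=c+d\,e^{i\log\log z},\qquad E(z)=e^{i\theta(z)},\qquad z\in\H.$$
The logarithm maps $\H$ into itself, so $\log\log z$ is well defined and $\abs{e^{i\log\log z}}<1$. Thus $a\leq\Re\theta\leq b$, $\abs{\Im\theta}\leq\pi/2$ and $\abs{z\theta'(z)}\leq d/\abs{\log z}$. As $e^{\pi/2}<5$, it follows that
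\begin{equation}
\label{eq:E}
\Im E\geq0,\qquad \frac15<\abs{E}<5,\qquad \lim_{z\to\infty}\frac{zE'(z)}{E(z)}=0.
\end{equation}

\begin{theorem}
\label{thm:main}
The function $f(z)=z+E(z)+i\sqrt{i/z}$ is a parabolic self-map of $\H$ of zero hyperbolic step, with Denjoy-Wolff point $\infty$. Each of its orbits satisfies
\begin{equation}
\label{eq:asymptotic}
\arg z_n=c+d\cos(\log\log n)+o(1),\quad n\to+\infty.
\end{equation}
In particular, $\Slope[f,z]=[a,b]$ for all $z\in\H$.
\end{theorem}

\begin{proof}
\textit{Step 1.} The type of $f$.

For $z\in\H$, the argument of $\sqrt{i/z}$ lies in $(-\pi/4,\pi/4)$. By \eqref{eq:E},
$$\Im(f(z)-z)\geq(2\abs{z})^{-1/2},\qquad \abs{f(z)-z}\leq5+\abs{z}^{-1/2}.$$
So $f(\H)\subset\H$, and $f(z)/z\to1$ as $z\to\infty$. Along an orbit $y_n$ increases, whence the steps are bounded by $5+y_0^{-1/2}$ and $\abs{z_n}=O(n)$. Consequently $\sum_n\abs{z_n}^{-1/2}$ diverges, and $y_n\to+\infty$. This shows that $f$ is parabolic with Denjoy-Wolff point $\infty$, and that $\rho(z_n,z_{n+1})\leq\abs{z_{n+1}-z_n}/y_n\to0$.

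\textit{Step 2.} The slopes of $f$.

By \eqref{eq:E}, Lemma \ref{lemma:slow} applies with $P=E$ and gives $z_n\sim nE(z_n)$. The number $\arg z_n-\Re\theta(z_n)$ lies in $(-\pi,\pi)$, so it is the principal argument of $z_n/(nE(z_n))$. Comparing arguments and moduli, we find that
\begin{equation}
\label{eq:two}
\arg z_n-\Re\theta(z_n)\to0,\qquad \log\abs{z_n}\sim\log n.
\end{equation}
The second relation gives $\log z_n\sim\log n$, that is, $\log\log z_n=\log\log n+o(1)$. Inserting this in the first one yields \eqref{eq:asymptotic}. Finally, $\log\log n$ tends to $+\infty$ with increments tending to $0$, so the limit points of $\cos(\log\log n)$ fill $[-1,1]$. The set of slopes is therefore $[c-d,c+d]=[a,b]$.
\end{proof}

\begin{remark}
The same computation proves the theorem of Kelgiannis. Let $p(z)=f(z)-z$. Solutions of $\dot z=p(z)$ have increasing imaginary part and bounded speed, so they exist for all $t\geq0$ and define a semigroup $\{\phi_t\}$ of holomorphic self-maps of $\H$. As in Step 1, $\Im\phi_t(z_0)\to+\infty$ and $\phi_1$ is parabolic of zero hyperbolic step. Along $z=\phi_t(z_0)$,
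$$\frac{d}{dt}\,\frac{z}{E(z)}=\left(1-\frac{zE'(z)}{E(z)}\right)\frac{p(z)}{E(z)}\to1.$$
Hence $z\sim tE(z)$, and Step 2 gives $\arg\phi_t(z_0)=c+d\cos(\log\log t)+o(1)$.
\end{remark}

\section{Examples with additional regularity}
\label{sec:regular}

By Herglotz's representation (see \cite[Theorem 6.2.1]{Aaronson}), a holomorphic function $f\colon\H\to\H$ with $\angle\lim_{z\to\infty}f(z)/z=1$ has the form
\begin{equation}
\label{eq:herglotz}
f(z)=z+\beta+\int_{\R}\frac{1+tz}{t-z}\,d\mu(t)
\end{equation}
for a unique $\beta\in\R$ and a unique positive finite measure $\mu$. Section 4 of \cite{Slope} and Section 3 of \cite{Examples} provide examples with the further property that
\begin{equation}
\label{eq:moment}
\int_{\R}\abs{t}\,d\mu(t)<+\infty,\qquad \beta=\int_{\R}t\,d\mu(t).
\end{equation}
This can be arranged by damping $E$ with the square of a logarithm, at the cost of a different correction term.

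\begin{theorem}
\label{thm:regular}
Let $0\leq a\leq b\leq\pi$, let $E$ be as in Section \ref{sec:prescribed}, and put $\ell(z)=5+\log(1-iz)$. All the conclusions of Theorem \ref{thm:main} hold for
$$f(z)=z+\frac{E(z)}{\ell(z)^2}+\frac{40i}{\ell(z)^3},\quad z\in\H.$$
Moreover, $f(z)-z\to0$ as $z\to\infty$, and \eqref{eq:moment} holds.
\end{theorem}

\begin{proof}
\textit{Step 1.} The type of $f$.

Write $p(z)=f(z)-z$ and $\ell=re^{i\varphi}$. Since $\Re\ell>5$ and $\abs{\Im\ell}<\pi/2$, we have $r>5$, $\abs{\varphi}<\pi/10$ and $\abs{e^{-2i\varphi}-1}=2\abs{\sin\varphi}\leq\pi/r$. Then $\cos3\varphi\geq1/2$ and, by \eqref{eq:E}, $\Im(Ee^{-2i\varphi})\geq-5\pi/r$. Therefore
\begin{equation}
\label{eq:p}
\Im p\geq\frac{20-5\pi}{r^3}>0,\qquad \abs{p}\leq\frac{13}{r^2}<1.
\end{equation}
So $f(\H)\subset\H$, and $p(z)\to0$ as $z\to\infty$. Along an orbit $\abs{z_n}=O(n)$, whence $\abs{\ell(z_n)}=O(\log n)$, and \eqref{eq:p} forces $y_n\to+\infty$. Thus $f$ is parabolic with Denjoy-Wolff point $\infty$, and $\rho(z_n,z_{n+1})\leq1/y_n\to0$.

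\textit{Step 2.} The slopes of $f$.

The function $P=E/\ell^2$ is bounded and has no zeros. As $z\to\infty$, we have $p(z)/P(z)\to1$ and
$$\frac{zP'(z)}{P(z)}=\frac{zE'(z)}{E(z)}-\frac{2z}{(z+i)\ell(z)}\to0.$$
Since $\arg\ell(z_n)\to0$, Lemma \ref{lemma:slow} gives $z_n\sim nE(z_n)/\abs{\ell(z_n)}^2$. Because $5<\abs{\ell(z_n)}=O(\log n)$, both relations in \eqref{eq:two} hold again. They imply \eqref{eq:asymptotic} and $\Slope[f,z_0]=[a,b]$ as before.

\textit{Step 3.} The measure of $f$.

At $z=iy$, formula \eqref{eq:herglotz} reads
$$\Re p(iy)=\beta+\int_{\R}\frac{t(1-y^2)}{t^2+y^2}\,d\mu(t),\qquad \frac{\Im p(iy)}{y}=\int_{\R}\frac{1+t^2}{t^2+y^2}\,d\mu(t).$$
For $\abs{t}\geq1$ we have $\int_1^{+\infty}(t^2+y^2)^{-1}dy\geq\pi/(4\abs{t})$. By Tonelli's theorem and \eqref{eq:p},
$$\frac{\pi}{4}\int_{\abs{t}\geq1}\abs{t}\,d\mu(t)\leq\int_1^{+\infty}\frac{\Im p(iy)}{y}\,dy\leq\int_1^{+\infty}\frac{13\,dy}{y(5+\log y)^2}<+\infty.$$
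Dominated convergence now shows that $\Re p(iy)\to\beta-\int_{\R}t\,d\mu(t)$ as $y\to+\infty$. This limit is $0$ by Step 1.
\end{proof}

\begin{remark}
A parabolic self-map of $\D$ belongs to the class $C_A^2(\tau)$ if it has a second-order angular expansion at its Denjoy-Wolff point $\tau$. By \cite[Proposition 2.1]{CDP}, this happens exactly when $f(z)-z$ has a finite angular limit at $\infty$, where $f$ is the conjugate map on $\H$. Wolff's function \eqref{eq:wolff} fails this condition. The functions of Theorem \ref{thm:regular} satisfy it, like the regular examples of \cite{Slope,Examples}.
\end{remark}

\end{document}
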